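\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\sA}{\mathsf A}
\newcommand{\R}{\check R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[One conserved charge implies the reflection equation]{One conserved charge implies the reflection equation\\ for a class of open quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Yang--Baxter integrable spin chain is coupled at its end to an arbitrary finite quantum system. Suppose that a single higher charge of the closed chain can be corrected near the boundary so that it remains conserved. It is shown that the coupling is then the derivative of an operator-valued solution of the reflection equation, and that this happens exactly when one explicit cubic identity holds. The result applies to all Hermitian couplings, with no symmetry assumed. The bulk may be the Heisenberg chain, the XXZ chain with $q$ not a root of unity, the generic XYZ chain or an orthogonal chain of higher rank. For these models it proves the integrability test for open chains proposed by Grabowski and Mathieu in 1996. The deformations of a boundary that preserve a charge are determined first. This yields a formal reflection operator which may still alter the coupling, and crossing symmetry then shows that it does not.
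\end{abstract}

\maketitle

{\small MSC: 81R12; 82B23; 81R50; 16T25.}

{\small {\bf Keywords}: Reflection equation; Open spin chains; Local charges; Dolan--Grady relations; $q-$Onsager algebra}

\section{Introduction}
An open quantum spin chain is usually called integrable for one of two reasons.\vspace{1mm}

(i) Its Hamiltonian is built from a solution of the Yang--Baxter equation and a solution $K(u)$ of the reflection equation \cite{Skl}. The entries of $K(u)$ may be operators acting on a quantum system located at the boundary \cite{FS,BF}. For the XXZ chain, such operators are provided by the $q-$Onsager algebra \cite{Ter,Bas} and its current algebra \cite{BK,BSh}. These are the models for which Baseilhac and Martin \cite{BM} seek a $q-$hypergeometric description of the eigenfunctions.\vspace{1mm}

(ii) Its Hamiltonian commutes with local charges of higher range.\vspace{1mm}

Sklyanin's construction shows that (i) implies (ii). The converse asks whether the models reached through the reflection equation are all the integrable ones. One would also like to recognize them from the Hamiltonian alone, by a finite set of commutation relations, as Dolan and Grady did for the models of Onsager type \cite{DG}.\vspace{1mm}

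For closed chains the corresponding question was answered only recently. The lowest nontrivial order of the Yang--Baxter equation is Reshetikhin's condition \cite{KS}. Hokkyo \cite{Hok} showed that it produces a whole hierarchy of charges, and Sanatani, Shiraishi and Ishii \cite{SSI} showed that it implies the Yang--Baxter equation. For isotropic chains there are either infinitely many local charges or none \cite{SS}. The proofs in \cite{Hok,SSI} rely on the boost operator. A boundary destroys this tool, since the boost exchanges charges of even and odd range and only the former can be conserved.\vspace{1mm}

For open chains, Grabowski and Mathieu \cite{GM} proposed that integrability is characterized by the existence of the charge of range four. Many integrable boundaries have been constructed since then; see \cite{FGVV} for recent impurity models and \cite{GSZ} for the classification of scalar $K-$matrices in spin $1/2$. To our knowledge, however, no published result derives the reflection equation from a conservation law for general boundary interactions.\vspace{1mm}

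The present paper gives such a result. Consider
\begin{equation}\label{Ham}
H_b=b+\sum_{j\geq1}h_j \qquad\mbox{on}\qquad W\otimes V\otimes V\otimes\cdots ,
\end{equation}
where $h_j$ acts on the sites $j,j+1$ and comes from an $R-$matrix with $\log\R(u)=uh+u^3\bar h+O(u^5)$. The space $W$ is finite dimensional and $b$ is an operator on $W$ and the first site. Every boundary interaction of finite range has this form, after some sites are absorbed into $W$. For the $R-$matrices of Definition \ref{adm} and any Hermitian $b$, Theorem \ref{main} gives a dichotomy. Either no higher charge of the closed chain survives the boundary, or $2b=K'(0)$ for a solution of the reflection equation. The second case occurs if and only if
\begin{equation}\label{cubic}
2[b,[b,[b,h_1]]]-3[b,[h_1,[h_1,b]]]-[h_1,[h_1,[h_1,b]]]-12[b,\bar h_1]-6[h_1,\bar h_1]=[Z,b+h_1]
\end{equation}
for some $Z\in\End(W\otimes V)$. Testing (\ref{cubic}) is a finite problem of linear algebra.\vspace{1mm}

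The paper is organized as follows. Section 2 contains the definitions and the statement of the theorem. In Section 3 we derive an equation for the deformations of a boundary that preserve a charge. Comparing terms of largest support goes back to Shiraishi \cite{Shi}, and the adjoint action of the transfer matrix on local operators was used in \cite{BJMST}. In Section 4 we show that this equation has a one dimensional space of solutions, by an argument inspired by \cite{KKKO}, and deduce a formal reflection operator. In Section 5 crossing symmetry turns it into a solution of the reflection equation. Examples are given in Section 6, and the last Section lists the cases left open.

\subsection{Notations}
We fix $V=\C^d$ with $d\geq2$ and put $r=d^2-1$. The permutation of $V\otimes V$ is $P$. For an operator $X$ on $V\otimes V$, $X_j$ acts on the sites $j,j+1$. Given a unital complex algebra $\sA$, we set
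\[
\cA_n=\sA\otimes\End(V)^{\otimes n},\qquad \cA=\bigcup_{n\geq0}\cA_n .
\]
The main case is $\sA=\End(W)$. We will also need $\End(W)\otimes\C[t]/(t^m)$ and a free algebra. A derivation of $\cA$ is \emph{inner} if it equals $\ad Z=[Z,\cdot\,]$ with $Z\in\cA$, and $\Ad(g)$ is conjugation by $g$.

\section{Boundary couplings and conserved charges}
In this Section we describe the class of models, attach charges to a boundary coupling and state the main result.

\subsection{The $R-$matrices}
Let $G$ be one of the algebraic groups $\C$, $\C^\times$ or an elliptic curve. We write it additively, as a quotient of $\C$ with coordinate $u$.

\begin{defn}\label{adm}
A rational function $\R(u)\in\End(V\otimes V)$ on $G$ is admissible if the following conditions hold.
\begin{itemize}
\item[(a)] $\R(0)=1$, $\R(u)\R(-u)=1$ and $\R_1(u)\R_2(u+v)\R_1(v)=\R_2(v)\R_1(u+v)\R_2(u)$.
\item[(b)] There are $\eta\in G$ of infinite order, $M\in GL(V)$ and a scalar function $\rho$ such that $R=P\R$ satisfies
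\[
R(u)^{t_2}=\rho(u)\,(1\otimes M)\,R(u-\eta)^{-1}(1\otimes M)^{-1},
\]
where $t_2$ is transposition in the second factor.
\item[(c)] The density $h=\R'(0)$ has full rank. That is, $h=\lambda_0\otimes1+\sum_{i=1}^r\lambda_i\otimes\mu_i$, where $\{1,\lambda_1,\dots,\lambda_r\}$ and $\{1,\mu_1,\dots,\mu_r\}$ are bases of $\End(V)$.
\end{itemize}
\end{defn}

\begin{example}
Take Baxter's eight-vertex matrix \cite{Bax}, or its trigonometric or rational limit, and divide $\R(u)$ by one of its eigenvalues. Then (a) and the crossing relation in (b) hold, and $h=\sum_\alpha J_\alpha\sigma^\alpha\otimes\sigma^\alpha$ up to a constant. Condition (c) reads $J_xJ_yJ_z\neq0$. This covers the Heisenberg chain, the XXZ chain with $\Delta=(q+q^{-1})/2$ and $q$ not a root of unity, and the XYZ chain with non-torsion crossing parameter.
\end{example}

\begin{example}
The $so(n)$ matrix \cite{ZZ} is $\R(u)=(1+u)^{-1}\big(1+uP-\frac{u}{u+\kappa}P^{t_2}\big)$ with $\kappa=n/2-1$. Condition (c) holds when $x\mapsto x-x^t/\kappa$ is invertible. Thus $\R$ is admissible for $n=3$ and $n\geq5$.
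\end{example}

From now on $\R$ is admissible, and $\mu_0=1$.

\subsection{Couplings and dressing}
A \emph{coupling} is an element $b=\sum_{i=0}^rB^i\otimes\mu_i$ of $\cA_1$. The $B^i\in\sA$ are its \emph{entries}. For $\sA=\End(W)$, we call $b$ \emph{irreducible} or \emph{semisimple} if $W$ is so under the action of the entries. A Hermitian coupling is semisimple. An \emph{intertwiner} from $b$ to $b'$ is an element $g\in\sA$ with $gb=b'g$.

The Hamiltonian (\ref{Ham}) defines a derivation $L=\ad H_b$ of $\cA$, with $L\cA_n\subset\cA_{n+1}$. Let $Z\in\cA_m$, $m\geq1$. If $LZ\in\cA_m$, then $Z$ commutes with all the $\lambda_i$ at site $m$, so $Z\in\cA_{m-1}$. Hence
\begin{equation}\label{inj}
Z\in\cA,\quad LZ\in\cA_{n+1}\qquad\Longrightarrow\qquad Z\in\cA_n .
\end{equation}

\begin{defn}
The dressed coupling is
\[
b*u=\R_1(u)\,b\,\R_1(u)^{-1}+\R_1'(u)\R_1(u)^{-1}\in\cA_2 .
\]
It is regarded as a coupling with entries in $\sA\otimes\End(V)$, that is, for the boundary space $W\otimes V$. We also set $b\circ u=e^{ub}(b*u)e^{-ub}$.
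\end{defn}
This is the Hamiltonian form of Sklyanin's dressing. An intertwiner $g$ from $b$ to $b'$ gives the intertwiner $g\otimes 1$ from $b*u$ to $b'*u$. The coupling $b*0=b+h_1$ describes the same Hamiltonian as $b$, with one site absorbed into the boundary.

\begin{lem}\label{dress}
{\rm (a)} $\R_1(v-u)$ is an intertwiner from $(b*u)*v$ to $(b*v)*u$.

{\rm (b)} Every intertwiner from $b*0$ to $b'*0$ comes from an intertwiner from $b$ to $b'$. The coupling $b*0$ is irreducible if and only if $b$ is. In that case $b*u$ is irreducible for all but finitely many $u\in G$.
\end{lem}
\begin{proof}
Modulo $t^2$ one has
\begin{equation}\label{jet}
1+t\,(b*u)\equiv\R_1(u+t)(1+tb)\R_1(u)^{-1}.
\end{equation}
Apply this twice. Then (a) follows from $\R_1(v-u)\R_2(v+t)\R_1(u+t)=\R_2(u+t)\R_1(v+t)\R_2(v-u)$, since $\R_2$ commutes with $b$.

The entries of $b*0$ are $b+\lambda_0$ and $\lambda_1,\dots,\lambda_r$. This gives the first two claims of (b). The last one holds because generating the full matrix algebra is a Zariski open condition.
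\end{proof}

Expanding in $u$, one finds $b\circ u=b*0+\omega(u)$ with $\omega(u)=\sum_{j\geq2}u^j\omega_j$ and $\omega_j\in\cA_2$. Here
\begin{equation}\label{om2}
\omega_2=-\tfrac12[b,[b,h_1]]+\tfrac12[h_1,[h_1,b]]+3\bar h_1,
\end{equation}
and $-6\,\omega_3$ is the left hand side of (\ref{cubic}).

\subsection{The charges}
For $Y\in\cA_n$ put
\[
\tau_u(Y)=\Ad\big(e^{ub}\R_1(u)\cdots\R_n(u)\big)Y\in\cA_{n+1}[[u]] .
\]
This does not depend on the choice of $n$, and it defines an automorphism of $\cA[[u]]$. Write
\[
\tau_u=1+\sum_{k\geq1}u^ke_k,\qquad \log\tau_u=\sum_{k\geq1}u^kD_k .
\]
Then $e_1=D_1=L$, and the $D_k$ are derivations. Far from the boundary, $D_k$ is the commutator with the usual charge of range $k+1$, the coefficient of $u^k$ in the logarithm of the transfer matrix of the closed chain.

\begin{lem}\label{tau}
{\rm (a)} $\tau_uL\tau_u^{-1}=L+\ad\omega(u)=\ad H_{b\circ u}$.

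{\rm (b)} $\tau_u\tau_v=\Ad(\Gamma)\,\tau_v\tau_u$, where $\Gamma\in\cA_2[[u,v]]$ and $\Gamma-1$ is divisible by $uv(u-v)$.
\end{lem}
\begin{proof}
Let $Y\in\cA_n$ and $b_n=b+h_1+\dots+h_n$. Then $[b_n*u,Y]=\Ad(\R_{n+1}(u))LY$. By Lemma \ref{dress}(a), applied $n$ times,
\[
\Ad\big(\R_1(u)\cdots\R_n(u)\big)(b_n*u)=b*u+h_2+\dots+h_{n+1}.
\]
These two facts give (a).

For (b), put $\Pi(v,u)=\R_2(v)\cdots\R_{n+1}(v)\,\R_1(u)\cdots\R_n(u)$. Then $\tau_v\tau_uY=\Ad\big(e^{vb}\R_1(v)e^{ub}\Pi(v,u)\big)Y$. The Yang--Baxter equation gives $\R_1(v-u)\Pi(v,u)=\Pi(u,v)\R_{n+1}(v-u)$, and the last factor commutes with $Y$. So we may take
\[
\Gamma=e^{ub}\R_1(u)e^{vb}\R_1(v-u)e^{-ub}\R_1(v)^{-1}e^{-vb},
\]
which equals $1$ for $u=0$, for $v=0$ and for $u=v$.
\end{proof}

\begin{defn}
A higher charge is a derivation
\begin{equation}\label{Q}
Q=J+\sum_{k=2}^{2p+1}c_kD_k,\qquad p\geq1,\quad (c_{2p},c_{2p+1})\neq(0,0).
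\end{equation}
Here $J$ is the commutator with the sum over all sites of a matrix $x$, possibly zero, such that $x\otimes1+1\otimes x$ commutes with $\R(u)$. For $Y\in\cA$, we say that $Q$ survives in $H_b+Y$ if $Q+\ad Z$ commutes with $L+\ad Y$ for some $Z\in\cA$.
\end{defn}
No bound is imposed on the range of the correction $Z$.

\begin{rem}\label{invar}
Inner derivations form a Lie ideal. By the Baker--Campbell--Hausdorff formula, composing $\tau_v$ with $\Ad(g)$, where $g\equiv1$ modulo $v$, changes its logarithm by an inner derivation. This has two consequences.

First, modulo inner derivations $Q$ does not change when $b$ is replaced by another coupling or by $b*0$.

Second, by Lemma \ref{tau}(b), $\tau_uQ\tau_u^{-1}-Q$ is inner, and so are the $[D_k,D_l]$. (For $J$, use that it commutes with every $\Ad\R_j$.) Hence, over $\C[t]/(t^m)$, survival is preserved when the Hamiltonian is conjugated by an invertible element of $\cA$, or by $\tau_s^{\pm1}$ with $s$ divisible by $t$.
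\end{rem}

\begin{thm}\label{main}
Let $\R$ be admissible, let $W\neq0$ be finite dimensional, and let $b\in\End(W\otimes V)$ be semisimple, for instance Hermitian. The following are equivalent.
\begin{itemize}
\item[(1)] Some higher charge survives in $H_b$.
\item[(2)] The identity (\ref{cubic}) holds for some $Z\in\End(W\otimes V)$.
\item[(3)] There is a rational function $K(u)\in\End(W\otimes V)$ on $G$ with $K(0)=1$, $K'(0)=2b$ and
\begin{equation}\label{RE}
\R_1(v-u)K(v)\R_1(u+v)K(u)=K(u)\R_1(u+v)K(v)\R_1(v-u).
\end{equation}
\item[(4)] Every charge of even range, that is, every $D_k$ with $k$ odd, survives in $H_b$.
\end{itemize}
\end{thm}
The substance is the implication (1)$\Rightarrow$(3). The proof is completed in Section 5.

\section{Deformations that preserve a charge}
The purpose of this Section is to turn the survival of a charge of any range into one equation, whose form does not depend on that range. Until Proposition \ref{constraint}, the algebra $\sA$ is arbitrary.

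\subsection{The leading class of a local operator}
The maps $\lambda\mapsto\mu_i\lambda\mu_j$, $i,j\geq0$, form a basis of the linear maps of $\End(V)$. Hence the maps $\lambda\mapsto[\mu_i,\lambda]\mu_j$ with $i\geq1$, $j\geq0$ form a basis of those that vanish at $1$. Using this twice, the maps
\begin{equation}\label{basis}
(\lambda,\lambda')\mapsto[\mu_i,\lambda][\mu_j,\lambda']\mu_k,\qquad i,j\geq1,\ k\geq0,
\end{equation}
form a basis of the bilinear maps that vanish when one argument is $1$. We identify any family $f=(f_{ij})_{i,j\geq1}$ with the bilinear map such that $f(\lambda_i,\lambda_j)=f_{ij}$ and $f(1,\cdot)=f(\cdot,1)=0$.

Let $n\geq2$ and $Y=\sum_{i\geq0}Y^i\otimes\mu_i\in\cA_n$, with $Y^i\in\cA_{n-1}$. Define the linear map $y$ by $y(1)=0$ and $y(\lambda_i)=Y^i$ for $i\geq 1$. It has a unique expansion
\[
y(\lambda)=\sum_{i\geq1,\,j\geq0}f_{ij}\otimes[\mu_i,\lambda]\mu_j,\qquad f_{ij}\in\cA_{n-2}.
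\]

\begin{defn}
The leading class of $Y\in\cA_n$ is $\pi(Y)=(f_{ij})_{i,j\geq1}$.
\end{defn}
The terms with $j=0$ are those coming from $[h_{n-1},\cA_{n-1}]$. Together with (\ref{inj}), this shows that on $\cA_n$
\begin{equation}\label{ker}
\ker\pi=\cA_{n-1}+L\cA_{n-1}=\cA_n\cap(\cA_{n-1}+L\cA).
\end{equation}
For $f=\pi(Y)$, the Leibniz rule gives
\begin{equation}\label{cob}
\lambda\,y(\lambda')+y(\lambda)\lambda'-y(\lambda\lambda')=\sum_{i,j\geq1}f_{ij}\otimes[\mu_i,\lambda][\mu_j,\lambda']=:(\partial f)(\lambda,\lambda').
\end{equation}
The map $f\mapsto\partial f$ is injective, by (\ref{basis}).

Given a coupling $b$, let $B:\End(V)\to\sA$ be the linear map with $B(1)=1$ and $B(\lambda_i)=B^i$ for $i\geq1$. Set
\[
C(b)(\lambda,\lambda')=B(\lambda)B(\lambda')-B(\lambda\lambda').
\]
For $\sA=\End(W)$, we have $C(b)=0$ exactly when $B$ is a homomorphism. This means that, up to isomorphism, $W=W_0\otimes V$ and $b=b_0*0$ for some coupling $b_0$. We call $b$ \emph{reduced} if $C(b)\neq0$. By (\ref{cob}), for $Y\in\cA_2$,
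\begin{equation}\label{dC}
C(b*0+\varepsilon Y)=\varepsilon\,\partial\pi(Y)+O(\varepsilon^2).
\end{equation}

\begin{lem}\label{e2}
{\rm (a)} $\pi(\omega_2)=C(b)$.\qquad {\rm (b)} $\pi(e_2Y)=\partial\pi(Y)$ for $Y\in\cA_n$, $n\geq2$.
\end{lem}
\begin{proof}
For the first term of (\ref{om2}) one has $y(\lambda)=-\frac12[b,[b,\lambda]]$, and the left side of (\ref{cob}) is $[b,\lambda][b,\lambda']$. The class of this term is therefore $(B^iB^j)$. The other terms are affine in $B^1,\dots,B^r$. So $\pi(\omega_2)-C(b)$ is an affine function of $B^1,\dots,B^r$ with scalar coefficients.

Now take $\sA=\End(V)$ and $b=b_0*0$, so that $B^i=\lambda_i$. By Lemma \ref{dress}(a), $b\circ u$ is conjugate to $(b_0*u)*0$. Hence $0=C(b\circ u)=u^2\partial\pi(\omega_2)+O(u^3)$. The affine function thus vanishes at $B^i=\lambda_i$. Since $1,\lambda_1,\dots,\lambda_r$ are independent, it is zero. This proves (a).

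Modulo $\cA_n+[h_n,\cA_n]$, one has
\[
e_2Y\equiv[h_{n-1},[h_n,Y]]+\tfrac12[h_n,[h_n,Y]].
\]
Regard $h_{n-1}+\varepsilon Y$ as a coupling with entries in $\cA_{n-1}$. By (\ref{om2}), the term of order $\varepsilon$ in its $\omega_2$ is congruent to the same expression. So (b) follows from (a) and (\ref{dC}).
\end{proof}

\begin{lem}\label{e3}
For $Y\in\cA_2$, the class $\pi(e_3Y)$ depends only on $f=\pi(Y)$. Denote it by $\Psi(f)$. Its coefficients in the basis (\ref{basis}) are
\begin{align}
\Psi_{ijk}(f)&=B^if_{jk}-f_{ij}B^k-f(\lambda_i\lambda_j,\lambda_k)+f(\lambda_i,\lambda_j\lambda_k),\qquad k\geq1,\label{E1}\\
\Psi_{ij0}(f)&=[B^0,f_{ij}]+\sum_{k\geq1}B^k\,\ell^k_{ij}(f)+\ell_{ij}(f),\label{E0}
\end{align}
where $\ell^k_{ij}$ and $\ell_{ij}$ are linear forms with scalar coefficients that depend only on $\R$. Moreover
\begin{equation}\label{PsiC}
\Psi(C(b))=\partial\pi(\omega_3).
\end{equation}
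\end{lem}
\begin{proof}
Lemma \ref{tau}(a) gives
\begin{equation}\label{comm}
[e_k,L]=\sum_{j=2}^k\ad(\omega_j)\,e_{k-j},\qquad e_0=1 .
\end{equation}
Hence $e_3$ maps $\cA_1+L\cA_1$ into $\cA_2+L\cA_2$, which is the first claim.

Let $e_k^0$ be the operator $e_k$ for $b=0$. Since $b$ commutes with $h_2$, we have $e_3Y\equiv e_3^0Y+[b,e_2^0Y]$ modulo $\cA_2+[h_2,\cA_2]$. By Lemma \ref{e2}(b), $\Psi(f)$ is therefore $[b,\partial f]$ plus a linear function of $f$ that does not depend on $b$. Now use
\[
\mu_i[\mu_j,\lambda][\mu_k,\lambda']=[\mu_i,\lambda][\mu_j,\lambda']\mu_k+[\mu_i\mu_j,\lambda][\mu_k,\lambda']-[\mu_i,\lambda][\mu_j\mu_k,\lambda'].
\]
This gives (\ref{E0}). It also gives $\Psi_{ijk}(f)=B^if_{jk}-f_{ij}B^k-\ell_{ijk}(f)$ for $k\geq1$, where the scalar linear forms $\ell_{ijk}$ remain to be identified.

Conjugate $L$ by both sides of Lemma \ref{tau}(b). Up to a central element,
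\[
\omega(u)+\tau_u\omega(v)=-(L\Gamma)\Gamma^{-1}+\Ad(\Gamma)\big(\omega(v)+\tau_v\omega(u)\big).
\]
Since $\Gamma-1$ starts in degree $3$, the coefficient of $u^3v^2$ shows that $e_3\omega_2-e_2\omega_3\in\cA_2+L\cA_2$. By Lemma \ref{e2} this is (\ref{PsiC}).

The right side of (\ref{PsiC}) has no component with $k\geq1$. Writing $C=C(b)$, we get $B^iC_{jk}-C_{ij}B^k=\ell_{ijk}(C)$. On the other hand, the definition of $C$ gives
\[
B^iC_{jk}-C_{ij}B^k=C(\lambda_i\lambda_j,\lambda_k)-C(\lambda_i,\lambda_j\lambda_k).
\]
Take for $\sA$ the free algebra on $B^0,\dots,B^r$. There the $C_{ij}$ are linearly independent, and (\ref{E1}) follows.
\end{proof}

\subsection{A filtration}
The charge $D_k$ extends the support of an operator by $k$ sites. Modulo the image of $L$, it extends it by only $\lfloor k/2\rfloor$ sites. To make this precise, set
\[
\cF_s=\sum_{n\geq2,\ i\geq0,\ 2n+i\leq s}L^i\cA_n .
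\]
An operator has \emph{degree at most} $m$ if it maps each $\cF_s$ into $\cF_{s+m}$.

\begin{lem}\label{deg}
{\rm (a)} $L$ and $\ad Y$, for $Y\in\cA_2$, have degree at most $1$.

{\rm (b)} Every $e_k$ has degree at most $2$.

{\rm (c)} $[e_2,L]$, $[e_3,L]$ and $[e_3,e_2]$ have degree at most $1$, $2$ and $3$ respectively.

{\rm (d)} $[D_k,L]=\ad X_k$ with $X_k\in\cF_{k+2}$. In particular, one may take $X_3=\omega_3-\frac12L\omega_2$.
\end{lem}
\begin{proof}
(a) The claim for $L$ is clear. Let $Z\in\cA_n$, $n\geq2$. The linear map $x^ay^c\mapsto[L^aY,L^cZ]$ turns multiplication by $x+y$ into $L$. The polynomials $(x+y)^{i-j}x^{\lfloor j/2\rfloor}y^{\lceil j/2\rceil}$, $0\leq j\leq i$, span the forms of degree $i$. Hence
\[
[Y,L^iZ]\in\sum_jL^{i-j}\cA_{n+\lceil j/2\rceil}\subset\cF_{2n+i+1}.
\]

(b) We have $e_k\cA_n\subset\cA_{n+1}$. From (\ref{comm}) and (a), $e_kL^i\cA_n\subset\cF_{2n+i+2}$ by induction on $k$ and $i$.

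(c) The first two bounds follow from (\ref{comm}). For the third, take the coefficient of $u^3v^2$ in Lemma \ref{tau}(b). It expresses $[e_3,e_2]$ as a sum of terms $\ad(Y)\,e_ie_j$ with $Y\in\cA_2$ and $i+j\leq2$.

(d) With $D=\log\tau_u$, Lemma \ref{tau}(a) reads $(e^{\ad D}-1)L=\ad\omega(u)$. Since $[D,\ad Y]=\ad(DY)$, it follows that $[D,L]=\ad X(u)$ with
\[
X(u)=\frac{D}{e^D-1}\,\omega(u)=\sum_{n\geq0}\frac{(1-\tau_u)^n}{n+1}\,\omega(u).
\]
Each $\omega_j$, $j\geq2$, lies in $\cF_4$, and $e_i$ has degree at most $i$. So the coefficient of $u^k$ lies in $\cF_{k+2}$.
\end{proof}

\subsection{The constraint}
\begin{prop}\label{constraint}
Let $\sA=\End(W)$ and let $Q$ be the charge (\ref{Q}). Let $m\geq1$, let $\tilde b$ be a coupling over $\C[t]/(t^{m+1})$ with $\tilde b\equiv b$ modulo $t$, and let $Y\in\cA_2$. If $Q$ survives in $H_{\tilde b}+t^mY$, then $f=\pi(Y)$ satisfies
\begin{equation}\label{eqf}
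c_{2p+1}\Psi(f)+\frac{c_{2p}}{p}\,\partial f=0 .
\end{equation}
\end{prop}
\begin{proof}
Put $\mathcal J=\cA_{p+1}+L\cA$, and note that $\cF_{2p+3}=\cA_{p+1}+L\cF_{2p+2}\subset\mathcal J$.

We first show that $QY\in\mathcal J$. Let $\tilde L$, $\tilde Q$, $\tilde\cF_s$ be the objects built from $\tilde b$. By Lemma \ref{deg}(d),
\[
[\tilde Q,\tilde L]=\ad(X+\tilde LZ'),\qquad X\in\cA_{p+1}[t],\quad Z'\in\tilde\cF_{2p+2}.
\]
The term $J$ only adds an element of $\cA_1[t]$ to $X$. If $\tilde Q+\ad Z$ commutes with $\tilde L+t^m\ad Y$, then
\begin{equation}\label{central}
X-\tilde L(Z-Z')+t^m\big(QY+[Z_0,Y]\big)
\end{equation}
is central, where $Z_0=Z|_{t=0}$. Reducing modulo $t^m$ and using (\ref{inj}), we get $Z-Z'=Z''+t^mZ'''$ with $Z''\in\cA_p[t]$ and $Z'''\in\cA$. The coefficient of $t^m$ in (\ref{central}) then shows that $QY+[Z_0,Y]\in\mathcal J$. Moreover $Z_0\in\cF_{2p+2}$, so $[Z_0,Y]\in\cF_{2p+3}$ by Lemma \ref{deg}(a). Thus $QY\in\mathcal J$.

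Next we compute $QY$ modulo $\mathcal J$. We have $JY\in\cA_2\subset\mathcal J$ and
\[
D_k=\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\sum_{k_1+\dots+k_n=k}e_{k_1}\cdots e_{k_n},\qquad k_i\geq1 .
\]
Since $Y\in\cF_4$, operators of degree at most $2p-1$ send $Y$ into $\mathcal J$. By Lemma \ref{deg}, only two kinds of words remain:
\begin{itemize}
\item words in $e_1,e_2$, with $k=2p$ or $k=2p+1$;
\item words with one letter $e_3$ and all other letters $e_1,e_2$, with $k=2p+1$.
\end{itemize}
By Lemma \ref{deg}(c), reordering the letters of such a word changes it by an operator of degree at most $2p-1$. If the word contains $e_1=L$, we move this letter to the left, and the word sends $Y$ into $\mathcal J$. What is left is the word $e_2^p$ and the $p$ orderings of $e_2^{p-1}e_3$. Therefore
\[
QY\equiv(-1)^{p-1}e_2^{p-1}\Big(c_{2p+1}e_3+\frac{c_{2p}}p\,e_2\Big)Y\pmod{\mathcal J}.
\]
The right side lies in $\cA_{p+2}\cap\mathcal J$, so its leading class vanishes by (\ref{ker}). By Lemmas \ref{e2} and \ref{e3}, this class is $\pm\partial^{p-1}$ applied to the left side of (\ref{eqf}). As $\partial$ is injective, the claim follows.
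\end{proof}

\section{Rigidity and a formal reflection operator}
In this Section $b\in\End(W\otimes V)$ is irreducible and reduced, and $C=C(b)$.

\begin{lem}\label{unique}
Let $c\in\C$ and suppose that $C$ solves the equation $\Psi(f)+c\,\partial f=0$. Then every solution $f$ with entries in $\End(W)$ is a scalar multiple of $C$.
\end{lem}
\begin{proof}
The term $c\,\partial f$ only adds $cf_{ij}$ to (\ref{E0}). So by (\ref{E1}) every solution satisfies
\begin{equation}\label{cocycle}
B(x)f(y,z)=f(x,y)B(z)+f(xy,z)-f(x,yz)
\end{equation}
for all $x,y,z\in\End(V)$. (The identity is trivial when one argument is $1$.)

Consider the subspaces $\sum_{i,j}C_{ij}W$ and $\bigcap_{i,j}\ker C_{ij}$. By (\ref{cocycle}) for $C$, they are stable under $B^1,\dots,B^r$. By the equation for $C$ coming from (\ref{E0}), they are then stable under $B^0$. Since $b$ is irreducible and $C\neq0$,
\begin{equation}\label{span}
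\sum_{i,j}C_{ij}W=W,\qquad\bigcap_{i,j}\ker C_{ij}=0 .
\end{equation}

Applying (\ref{cocycle}) repeatedly gives
\begin{align*}
B(w)B(x)f(y,z)&=f(w,x)C(y,z)+f(wx,y)B(z)+f(wxy,z)-f(wx,yz)\\
&=f(w,x)C(y,z)+B(wx)f(y,z).
\end{align*}
Thus $C_{kl}f_{ij}=f_{kl}C_{ij}$ for all indices. If $\sum C_{ij}\xi_{ij}=0$ with $\xi_{ij}\in W$, then every $C_{kl}$ kills $\sum f_{ij}\xi_{ij}$, so this vector is zero. By (\ref{span}) there is therefore $\kappa\in\End(W)$ with $f_{ij}=\kappa C_{ij}$.

Subtract $\kappa$ times the equations for $C$ from the equations for $f$. From (\ref{E1}) we get $[B^k,\kappa]C_{ij}=0$, so $[B^k,\kappa]=0$ for $k\geq1$. From (\ref{E0}) we then get $[B^0,\kappa]=0$ in the same way. By Schur's lemma $\kappa$ is a scalar.
\end{proof}

\begin{prop}\label{formal}
Suppose that the charge (\ref{Q}) survives in $H_b$. Then $c_{2p+1}\neq0$, and there are formal power series
\[
s\in-t+t^2\C[[t]],\qquad\tilde b\in b+t\cA_1[[t]],\qquad g\in1+t\cA_1[[t]]
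\]
such that $g\,(b*t)=(\tilde b*s)\,g$.
\end{prop}
\begin{proof}
By Lemma \ref{tau}(a) and Remark \ref{invar}, $Q$ survives in $H_{b\circ t}$ modulo every power of $t$. Modulo $t^3$ this Hamiltonian is $H_b+t^2\omega_2$. By Proposition \ref{constraint} and Lemma \ref{e2}(a), $C$ solves (\ref{eqf}). Since $\partial C\neq0$, we must have $c_{2p+1}\neq0$. By Lemma \ref{unique}, all solutions of (\ref{eqf}) are multiples of $C$.

It suffices to solve $g\,(b\circ t)\,g^{-1}=\tilde b\circ s$, and then to replace $g$ by $e^{-s\tilde b}ge^{tb}$. Modulo $t^3$ a solution is $g=1$, $\tilde b=b$, $s=-t$. Suppose that, for some $m\geq3$,
\[
g\,(b\circ t)\,g^{-1}\equiv\tilde b\circ s+t^mY\pmod{t^{m+1}},\qquad Y\in\cA_2 .
\]
Then $Q$ survives in $H_{\tilde b\circ s}+t^mY$ modulo $t^{m+1}$. Conjugating by the inverse of the automorphism $\tau_s$ built from $\tilde b$, we see that $Q$ survives in $H_{\tilde b}+t^mY$. By Proposition \ref{constraint}, $\pi(Y)=\kappa\,\pi(\omega_2)$ for a scalar $\kappa$. By (\ref{ker}),
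\[
Y=\kappa\,\omega_2+y+[b+h_1,z],\qquad y,z\in\cA_1 .
\]
Replace $s$ by $s-\frac\kappa2t^{m-1}$, $\tilde b$ by $\tilde b+t^my$, and $g$ by $(1+t^mz)g$. These three changes remove the three terms of $Y$, so the equation now holds modulo $t^{m+1}$. The corrections converge $t-$adically.
\end{proof}

\section{Crossing symmetry and the reflection equation}
The operator $g$ of Proposition \ref{formal} may change the coupling, and $s$ may differ from $-t$. Crossing symmetry will rule out both.

For couplings on the same space, write $b\to b'$ if there is a nonzero intertwiner from $b$ to $b'+c$ for some scalar $c$. Write $b\simeq b'$ if it can be chosen invertible. If one of the two couplings is irreducible, then $b\to b'$ implies $b\simeq b'$.

\begin{lem}\label{cross}
There is a finite set $\Sigma\subset G$, depending only on $\R$, with the following property. If $x$, $x'$ and $x-x'$ lie outside $\Sigma$, then
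\[
b*x\to b'*x'\qquad\Longrightarrow\qquad b*(x'+\eta)\to b'*(x-\eta).
\]
\end{lem}
\begin{proof}
Choose $\Sigma$ so that all the matrices and scalars below are finite and invertible. By (\ref{jet}), $g$ intertwines $b*x$ and $b'*x'+c$ if and only if $U(t)=\R_1(x'+t)^{-1}g\,\R_1(x+t)$ satisfies
\begin{equation}\label{ode}
U'(0)=(b'+c)\,U(0)-U(0)\,b .
\end{equation}
Now $U(t)=R_{12}(x'+t)^{-1}(PgP)R_{12}(x+t)$, where $PgP$ acts on $W$ and the second copy $V_2$ of $V$. Identify $\End(V_2)$ with $V_2\otimes V_3$, so that $PgP$ becomes an element $\mathbf g$ of $\End(W)\otimes V_2\otimes V_3$. Right multiplication by $R_{12}$ then acts on $\mathbf g$ as $R_{13}^{t_3}$. By Definition \ref{adm}(b),
\[
U(t)=\rho(x+t)\,M_3\,R_{12}(x'+t)^{-1}R_{13}(x-\eta+t)^{-1}M_3^{-1}\mathbf g .
\]
The factor $\rho$ only changes $c$, and $M_3$ commutes with $b$ and $b'$. So $b*x\to b'*x'$ holds if and only if (\ref{ode}) is satisfied, for some $c$, by
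\[
R_{12}(y+t)^{-1}R_{13}(z+t)^{-1}\mathbf k,\qquad(y,z)=(x',x-\eta),
\]
with some nonzero $\mathbf k\in\End(W)\otimes V_2\otimes V_3$. The Yang--Baxter equation gives
\[
\R_{23}(z-y)\,R_{12}(y+t)^{-1}R_{13}(z+t)^{-1}=R_{12}(z+t)^{-1}R_{13}(y+t)^{-1}\,\R_{23}(z-y).
\]
Hence the condition is symmetric in $y$ and $z$. Exchanging them replaces $(x,x')$ by $(x'+\eta,x-\eta)$.
\end{proof}

\begin{prop}\label{global}
Let $b$ be irreducible and reduced, and suppose that a higher charge survives in $H_b$. Then there is a nonzero rational function $K(u)$ on $G$ such that
\begin{equation}\label{suth}
K(u)\,(b*u)=(b*(-u))\,K(u).
\end{equation}
\end{prop}
\begin{proof}
Enlarge $\Sigma$ by the finitely many points where $b*u$ is undefined or reducible. Let $G_0$ be an affine neighbourhood of $0$ in $G$ on which $\R(\pm u)$ is regular.

Take $s,\tilde b,g$ from Proposition \ref{formal}. The series $t$, $s$ and $t+s$ define points of $G_0$ over $\C[[t]]$. Let $\mathcal O\subset\C[[t]]$ be the algebra generated by their coordinates and by the matrix elements of $\tilde b$, $g$ and $g^{-1}$. It is the coordinate ring of an irreducible affine variety $\mathcal Z$. On $\mathcal Z$ we have morphisms $x$, $x'$ and $\theta=x+x'$ to $G_0$, and a coupling $\tilde b$, such that $b*x\simeq\tilde b*x'$ at every point.

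The morphisms $x$, $x'$ and $x-x'$ are not constant, since $t$, $s$ and $t-s$ are not. The set $\Sigma+\mathbb Z\eta$ is countable. Hence the complex points of $\mathcal Z$ at which $x$, $x'$ and $x-x'$ all avoid this set are Zariski dense.

Fix such a point. Lemma \ref{cross} gives $b*(x'+\eta)\to\tilde b*(x-\eta)$. The source is irreducible, so the relation can be reversed:
\[
\tilde b*(x-\eta)\to b*(x'+\eta).
\]
A second application of the lemma gives $\tilde b*(x'+2\eta)\to b*(x-2\eta)$. Now the target is irreducible, so $b*(x-2\eta)\simeq\tilde b*(x'+2\eta)$. By iteration,
\[
b*y\simeq\tilde b*(\theta-y)\qquad\mbox{for}\quad y=x-2n\eta,\quad n\geq0 .
\]
These points are distinct, because $\eta$ has infinite order. The intertwiners between the traceless parts of $b*y$ and $\tilde b*(\theta-y)$ are the solutions of a linear system whose coefficients are rational in $y$. Its maximal minors have infinitely many zeros, so they vanish identically. The system therefore has a nonzero solution at every $y$ where it is defined.

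Take $y=0$. Since $b*0$ is irreducible, $b*0\simeq\tilde b*\theta$, and so $C(\tilde b*\theta)=0$. By density this holds in $\mathcal O$, where $\theta$ corresponds to the series $t+s$. But by (\ref{dC}) and Lemma \ref{e2}(a),
\[
C\big(\tilde b\circ(t+s)\big)=(t+s)^2\big(\partial C(b)+O(t)\big),
\]
and $\partial C(b)\neq0$. Therefore $t+s=0$, that is, $\theta=0$ on $\mathcal Z$.

At our point we now have $b*0\simeq\tilde b*0$, so $b\simeq\tilde b$ by Lemma \ref{dress}(b). Hence $b*y\simeq b*(-y)$ for infinitely many $y$. These two couplings have the same trace, since $\det\R(y)\det\R(-y)=1$. So the linear system (\ref{suth}) has a nonzero solution for infinitely many $u$, and therefore over the field of rational functions on $G$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(3). Decompose $b$ into irreducible summands. The corresponding projectors of $W$ are annihilated by $L$ and $Q$. Compressing the correction $Z$ shows that $Q$ survives for each summand. A direct sum of solutions of (\ref{RE}) is a solution, so we may assume that $b$ is irreducible.

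We claim that (\ref{suth}) has a nonzero rational solution. If $b$ is reduced, this is Proposition \ref{global}. Otherwise $b=b_0*0$, where $b_0$ is irreducible, acts on a smaller space and has the same Hamiltonian. By induction on the dimension there is a solution $K_0(u)$ for $b_0$. By Lemma \ref{dress}(a), $\R(u)K_0(u)\R(u)$ is a solution for $b$.

Rescale $K$ so that it is regular and nonzero at $0$. Then $K(0)$ commutes with $b*0$, so it is a scalar, and we may take it to be $1$. The first order of (\ref{suth}) says that $K'(0)-2b$ commutes with $b*0$. This is again a scalar, and it is removed by a further rescaling.

By (\ref{suth}) and Lemma \ref{dress}(a), both sides of (\ref{RE}) are intertwiners from $(b*u)*v$ to $(b*(-u))*(-v)$. Near $u=v=0$ they are invertible and these couplings are irreducible, so the two sides are proportional. Their determinants are equal, so the ratio is a root of unity. It equals $1$ at $u=v=0$. This proves (\ref{RE}).

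(3)$\Rightarrow$(4). Differentiating (\ref{RE}) at $u=0$ gives (\ref{suth}) at the point $v$. Hence $\gamma=e^{-ub}K(u)e^{-ub}$ conjugates $b\circ u$ to $b\circ(-u)$. By Lemma \ref{tau}(a), the automorphism $\tau_{-u}^{-1}\Ad(\gamma)\tau_u$ commutes with $L$, and so does its logarithm. By Remark \ref{invar}, this logarithm is $2\sum_{k\ {\rm odd}}u^kD_k$ modulo inner derivations.

(4)$\Rightarrow$(2)$\Rightarrow$(1). By Lemma \ref{deg}(d), $D_3$ survives if and only if $\omega_3=LZ+c$ for some $Z\in\cA$ and some scalar $c$. By (\ref{inj}) we then have $Z\in\cA_1$, and $c=0$ by taking the trace. So (2) is equivalent to the survival of $D_3$.
\end{proof}

\begin{cor}
If the conditions of Theorem \ref{main} hold, the charge (\ref{Q}) survives if and only if $c_k=0$ for all even $k$ and $J$ survives.
\end{cor}
\begin{proof}
By (4), we may subtract the terms with $k$ odd. Suppose that what remains is a surviving higher charge. Pass to an irreducible summand and remove absorbed sites as above. Proposition \ref{formal} then says that the largest index occurring in this charge is odd, a contradiction.
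\end{proof}

\section{Examples}
\begin{example}
For the Heisenberg chain, $h=P$ and $\bar h=P/3$ up to constants. Write $b_1=b$ and $b_2=Pb_1P$. After rescaling $Z$, the criterion (\ref{cubic}) becomes
\begin{equation}\label{xxx}
[b_1,[b_1,[b_1,P]]]+3[b_1,b_2]=[Z,b_1+P].
\end{equation}
This one identity decides whether a Hermitian coupling of the Heisenberg chain to any finite quantum system is integrable.
\end{example}

\begin{example}
Let $W=\C^2$ be an extra spin at site $0$, and take $b=\alpha P_{01}+\mathbf m\cdot\boldsymbol\sigma_0$ with $\alpha$ and $\mathbf m$ real. This is a Heisenberg chain with a modified end bond and a field on the end spin. For $\mathbf m=0$, (\ref{xxx}) holds with $Z=(4\alpha^3-3\alpha^2)P_{01}$.

With $\lambda_i=\sigma^i/2$ and $\mu_i=\sigma^i$, one finds
\[
4C_{jk}=(\alpha^2-1)\delta_{jk}+\sqrt{-1}\,\alpha(\alpha-1)\sum_l\epsilon_{jkl}\sigma_0^l .
\]
By (\ref{E0}) and (\ref{PsiC}), $\pi(\omega_3)$ depends on $B^0$ only through $[B^0,C]$. So $\pi(\omega_3)=[\mathbf m\cdot\boldsymbol\sigma_0,C]$, and this must vanish if (\ref{cubic}) holds. Hence for $\alpha\neq0,1$ and $\mathbf m\neq0$ no higher charge survives, although each of the two modifications alone is integrable.
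\end{example}

\begin{rem}
For the XXZ chain, $K(u)$ is a rational function of $e^u$. The expansion of such operators at $e^u=\infty$ is the source of the $q-$Onsager algebra and its current algebra \cite{BK,BSh}, and of their variants for special boundary conditions \cite{BB}. Theorem \ref{main} is a converse to these constructions. For $q$ not a root of unity, every Hermitian boundary of finite range that keeps one higher charge comes from a finite dimensional representation of the reflection equation algebra.
\end{rem}

\section{Perspectives}
Three cases are not covered by Theorem \ref{main}.\vspace{1mm}

{\it Roots of unity:} Sections 3 and 4 do not use condition (b) of Definition \ref{adm}. So Proposition \ref{formal} also holds for the XXZ chain with $q$ a root of unity and $\Delta\neq0$. The iteration in Proposition \ref{global} then yields only finitely many points, and we do not know whether the formal reflection operator can change the coupling.\vspace{1mm}

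{\it Spins that are not self-dual:} Proposition \ref{formal} also applies to the $su(n)$ chain with $n\geq3$. There, crossing replaces $V$ by its dual. To follow Section 5 one would need to know that dressing an irreducible coupling by the dual representation is generically irreducible.\vspace{1mm}

{\it Couplings that are not semisimple:} Schur's lemma enters Lemma \ref{unique} in an essential way. It is open whether (\ref{cubic}) remains sufficient when $W$ is reducible but indecomposable, which can only happen for non-Hermitian boundaries.

\end{document}
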